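\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\tm}{T_{max}}
\newcommand{\pa}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{Absence of gradient blow-up in the three-dimensional Kerr--Debye system
and in related media with internal variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Kerr--Debye system of nonlinear optics,
\[
  \big((I+\chi)E\big)_t=\curl B,\qquad B_t=-\curl E,\qquad \tau\chi_t+\chi=\QQ(E),
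\]
is studied in $\R^3$ as a member of the class of quasilinear symmetric hyperbolic systems
\[
  \big(a(\chi)u\big)_t+\sum_{j=1}^n A_j\pa_j u=f(u,\chi),\qquad \chi_t=g(u,\chi),
\]
in $\R^n$, where $n\ge1$ and the matrix $\sum_j\xi_jA_j$ has constant rank for $\xi\ne0$.

\medskip\noindent
In a first part we prove that no system in this class forms shocks: a smooth solution of
arbitrary size can be continued as long as its values stay in a compact subset of the state
space. Moreover, every weak solution with smooth data and with values in such a set is smooth.
For the Kerr--Debye system this extends a one-dimensional theorem of Carbou and Hanouzet to
three dimensions, without any symmetry assumption.

\medskip\noindent
In a second part we show that for the Kerr--Debye system, with any nonnegative quadratic and
possibly anisotropic response $\QQ$, the maximal existence time obeys a scale-invariant
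criterion that involves only the electric field:
\[
  \mbox{if $\tm<\infty$,\quad then}\quad
  \int_0^{\tm}\|E(\cdot,t)\|_{L^\infty(\R^3)}^2\,dt=\infty.
\]
\end{abstract}

\section{Introduction}

Waves in a nonlinear medium that reacts instantaneously tend to steepen into shocks. If the
medium needs a positive time to adjust its wave speed, the equations are still quasilinear, but
one expects that this mechanism is switched off. For the standard model of a delayed Kerr
medium, the expectation was confirmed twenty years ago in one space dimension. The purpose of
this paper is to confirm it for the full three-dimensional system, and for a large class of
similar systems in every dimension.

\bigskip\noindent
{\bf The Kerr--Debye system.}\quad
Let $E$ and $B$ denote the electric and the magnetic field, and let $\chi$ be the nonlinear
susceptibility, with values in the symmetric $3\times3$ matrices. We consider
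\begin{equation}\label{KD}
\left\{\begin{array}{ll}
  \big((I+\chi)E\big)_t=\curl B,\qquad B_t=-\curl E, & x\in\R^3,\ t>0,\\[1mm]
  \tau\chi_t+\chi=\QQ(E), & x\in\R^3,\ t>0,\\[1mm]
  (E,B,\chi)(x,0)=(E_0,B_0,\chi_0)(x), & x\in\R^3,
\end{array}\right.
\end{equation}
where $\tau>0$ is the response time and
\begin{equation}\label{Q}
  \mbox{$\QQ$ is a quadratic map from $\R^3$ into the positive semidefinite symmetric matrices.}
\end{equation}
The classical Kerr--Debye model, used in \cite{ZJ} to simulate the self-focusing of short
pulses, corresponds to $\QQ(E)=|E|^2I$ and to a scalar $\chi$. The choice
$\QQ(E)=\kappa_1|E|^2I+\kappa_2E\otimes E$ with $\kappa_1,\kappa_2\ge0$ allows for induced
birefringence. The divergence conditions on $(I+\chi)E$ and $B$ are propagated by \eqref{KD},
and we shall not need them.

The wave speeds in \eqref{KD} depend only on a variable that does not propagate. We isolate
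this feature by studying, for $U=(u,\chi)$ with values in $\R^N\times\R^M$, the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
  \big(a(\chi)u\big)_t+Lu=f(U), & x\in\R^n,\ t>0,\\[1mm]
  \chi_t=g(U), & x\in\R^n,\ t>0,\\[1mm]
  U(x,0)=U_0(x)=(u_0,\chi_0)(x), & x\in\R^n,
\end{array}\right.
\end{equation}
with $L:=\sum_{j=1}^nA_j\pa_j$. Here the $A_j$ are constant real symmetric matrices such that
\begin{equation}\label{rank}
  \mbox{the rank of}\quad A(\xi):=\sum_{j=1}^n\xi_jA_j\quad
  \mbox{does not depend on }\xi\in\R^n\setminus\{0\},
\end{equation}
and for some open set $\OO\subset\R^M$ containing $0$,
\begin{equation}\label{afg}
\left\{\begin{array}{l}
  a\in C^\infty(\OO;\R^{N\times N})\mbox{ is symmetric and positive definite at each point},\\[1mm]
  f\in C^\infty(\R^N\times\OO;\R^N)\mbox{ and }g\in C^\infty(\R^N\times\OO;\R^M)
  \mbox{ vanish at the origin}.
\end{array}\right.
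\end{equation}
We recover \eqref{KD} on taking $u=(E,B)$, $a(\chi)=\operatorname{diag}(I+\chi,I)$,
$\OO=\{\chi\,|\,I+\chi>0\}$, $f=0$ and $Lu=(-\curl B,\curl E)$, for which $A(\xi)$ has rank $4$.
Raman and Lorentz oscillators can be added by enlarging $\chi$. Another example is an elastic
solid whose moduli depend on damage or ageing variables. In that case $u=(v,\sigma)$ consists of
velocity and stress, $Lu=-(\operatorname{div}\sigma,\frac12(\nabla v+\nabla v^T))$, and the rank
is $2n$.

\bigskip\noindent
{\bf State of the art.}\quad
For $\tau=0$, \eqref{KD} reduces to the Kerr model, in which smooth waves do develop
singularities in their derivatives \cite{CP,DNS}. This model is the limit of \eqref{KD} as
$\tau\searrow0$ as long as its solution is smooth \cite{HH,CH09}. For $\tau>0$, on the other
hand, all characteristic fields are linearly degenerate. Majda \cite{Majda} conjectured that in
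conservation laws with this property the gradient cannot blow up unless the solution itself does.

Carbou and Hanouzet \cite{CH06} proved such a statement for the one-dimensional Kerr--Debye
model. Carbou, Hanouzet and Natalini \cite{CHN} studied this property, which they call
\emph{semilinear behavior}, for one-dimensional relaxation systems. They established it for
systems of Suliciu type and of Kerr--Debye type, and obtained global smooth solutions of the
one-dimensional Kerr--Debye model. Global smooth solutions also exist for a two-dimensional
transverse electric initial-boundary value problem \cite{CH09}. In three dimensions, Kanso
\cite{Kanso} proved global existence for small data. For large three-dimensional data we know of
no result that goes beyond the general theory \cite{Kato,Majda}, which requires a bound on the
gradient. The recent account in \cite[Section 1.6]{He} does not list one either.

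More is known if the delayed response enters only through lower-order terms, which in \eqref{0}
corresponds to a constant $a$. Joly, M\'etivier and Rauch \cite{JMR} proved global solvability
for a class of anharmonic oscillator models in three dimensions. He \cite{He} obtained an
$L^\infty$ continuation criterion for retarded laws without an instantaneous nonlinear factor,
and showed that the amplitude can blow up if such a law is active. Neither result covers
\eqref{KD}, where $\chi$ multiplies $E_t$.

\bigskip\noindent
{\bf Main results.}\quad
We work in the usual class of data for quasilinear hyperbolic systems, that is, we assume that
\begin{equation}\label{init}
  U_0\in H^k(\R^n)\ \mbox{ for some integer } k>\tfrac n2+1,
  \qquad \chi_0(\R^n)\mbox{ is relatively compact in }\OO.
\end{equation}
Our first result says that all the systems \eqref{0} have semilinear behavior. It needs no
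entropy, no dissipativity of the sources, no isotropy and no smallness.

\begin{theo}\label{theo1}
Let $n\ge1$, and assume \eqref{rank}, \eqref{afg} and \eqref{init}. Then there are
$\tm\in(0,\infty]$ and a unique solution
\begin{equation}\label{reg}
  U\in C^0([0,\tm);H^k(\R^n))\cap C^1([0,\tm);H^{k-1}(\R^n))
\end{equation}
of \eqref{0} such that $\chi(\R^n\times[0,T])$ is relatively compact in $\OO$ for each $T<\tm$,
and such that
\begin{equation}\label{ext}
  \mbox{if $\tm<\infty$,\quad then\quad}
  U(\R^n\times[0,\tm))\mbox{ is not contained in any compact subset of }\R^N\times\OO.
\end{equation}
\end{theo}

If $\OO=\R^M$, the conclusion in \eqref{ext} reads
$\limsup_{t\nearrow\tm}\|U(\cdot,t)\|_{L^\infty}=\infty$. The class \eqref{0} contains
semilinear systems with amplitude blow-up, so this alternative cannot be dropped.

Shocks do not appear among weak solutions either, even if no entropy condition is imposed.

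\begin{theo}\label{theo2}
Under the assumptions of Theorem \ref{theo1}, let $T\in(0,\infty)$, and let $V$ be a bounded weak
solution of \eqref{0} in $\R^n\times(0,T)$ in the sense of Definition \ref{weak} below. Then
$\tm>T$, and $V=U$ a.e.~in $\R^n\times(0,T)$.
\end{theo}

For the Kerr--Debye system we can say more. The magnetic field can be left out of the criterion,
and the supremum in time can be replaced by an integral.

\begin{theo}\label{theo3}
Let $\tau>0$, assume \eqref{Q}, and let $(E_0,B_0,\chi_0)\in H^k(\R^3)$ with an integer $k\ge3$
and with $\chi_0$ positive semidefinite. Then the solution of \eqref{KD} from Theorem
\ref{theo1} has the property that
\begin{equation}\label{ext3}
  \mbox{if $\tm<\infty$,\quad then}\quad
  \int_0^{\tm}\|E(\cdot,t)\|_{L^\infty(\R^3)}^2\,dt=\infty.
\end{equation}
In particular, if $\tm<\infty$, then
$\limsup_{t\nearrow\tm}(\tm-t)^\gamma\|E(\cdot,t)\|_{L^\infty(\R^3)}=\infty$ for all
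$\gamma<\frac12$.
\end{theo}

Apart from the lower-order term $\chi$ in its last equation, \eqref{KD} is invariant under
$(E,B,\chi)\mapsto(\lambda^{1/2}E,\lambda^{1/2}B,\chi)(\lambda x,\lambda t)$, and so is the
integral in \eqref{ext3}. We do not decide whether $\tm$ can be finite in \eqref{KD}. What the
theorem shows is that any singularity must be a blow-up of the electric field, at essentially no
less than the self-similar rate.

Three ideas in the proofs are borrowed. Estimating time derivatives first, and recovering space
derivatives from the equations, is the approach taken for the Kerr--Debye model in
\cite{CHN,CH09}. The separate treatment of the longitudinal field, which solves an ordinary
differential equation in time, is used in \cite{JMR}. Coercivity under the condition
\eqref{rank} goes back to \cite{SW}. What makes the argument work for large data in any dimension
is that we interpolate in the time variable, at each fixed point of space. This gives
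\emph{linear} estimates for time derivatives of all orders up to $k$ before anything is known
about spatial regularity.

Section \ref{sec2} collects the local theory and a preliminary extensibility criterion. Section
\ref{sec3} removes the gradient from this criterion and proves Theorem \ref{theo1}. Weak
solutions are treated in Section \ref{sec4}, and Section \ref{sec5} contains the proof of
Theorem \ref{theo3}.

\section{Local solutions and a first extensibility criterion}\label{sec2}

Throughout, \eqref{rank}, \eqref{afg} and \eqref{init} are in force. We write $\|\cdot\|_p$ for
the norm of $L^p(\R^n)$ and $\la\cdot,\cdot\ra$ for the inner product of $L^2(\R^n)$, and $D^j$
stands for the collection of all derivatives of order $j$. We also put
\[
  b(U):=Da(\chi)\,g(U),
\]
so that $b(0)=0$, and $(a(\chi))_t=b(U)$ along solutions.

We use the following inequalities of Gagliardo--Nirenberg and Moser, see
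\cite[Chapter 13, Section 3]{Taylor}. Let $\Omega$ be $\R^n$ or a bounded interval. For
$0\le i\le j$,
\begin{equation}\label{prod}
  \big\||D^iv|\,|D^{j-i}z|\big\|_{L^2(\Omega)}
  \le C\big(\|v\|_{L^\infty(\Omega)}\|z\|_{H^j(\Omega)}
  +\|z\|_{L^\infty(\Omega)}\|v\|_{H^j(\Omega)}\big).
\end{equation}
If $G$ is smooth near a compact set $\KK\ni0$ and $G(0)=0$, then for all $V$ with values in $\KK$,
\begin{equation}\label{comp}
  \|G(V)\|_{H^j(\Omega)}\le C(G,\KK)\,\|V\|_{H^j(\Omega)}.
\end{equation}
On an interval, these two estimates follow by extension, and the constants depend on the interval
only through an upper and a positive lower bound for its length. In $\R^n$ we also have
\begin{equation}\label{GN}
  \|D^iv\|_{2j/i}\le C\|v\|_\infty^{1-i/j}\|D^jv\|_2^{i/j}\qquad\mbox{for }1\le i\le j,
\end{equation}
and
\begin{equation}\label{comm}
  \|\pa^\alpha(vz)-v\,\pa^\alpha z\|_2
  \le C\big(\|\nabla v\|_\infty\|z\|_{H^{j-1}}+\|\nabla v\|_{H^{j-1}}\|z\|_\infty\big)
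  \qquad\mbox{for }|\alpha|\le j.
\end{equation}

The energy identity for the first equation in \eqref{0} requires no regularity of the coefficient
with respect to $x$.

\begin{lem}\label{lem_energy}
Let $J$ be a bounded open interval, and let $\tilde a$ be a symmetric matrix function such that
$\tilde a$ and $\tilde a_t$ belong to $L^\infty(\R^n\times J)$. If $w,F\in L^2(\R^n\times J)$
satisfy $(\tilde aw)_t+Lw=F$ in the sense of distributions, then
\[
  \frac{d}{dt}\la\tilde aw,w\ra=2\la F,w\ra-\la\tilde a_tw,w\ra\qquad\mbox{in }\mathcal D'(J).
\]
\end{lem}

\begin{proof}
Let a subscript $\eta$ denote mollification in $t$, and fix an interval $J'\Subset J$. For small
$\eta>0$,
\[
  (\tilde aw_\eta)_t+Lw_\eta=F_\eta+r_\eta\quad\mbox{in }\R^n\times J',\qquad
  r_\eta:=\big(\tilde aw_\eta-(\tilde aw)_\eta\big)_t.
\]
By Friedrichs' lemma in the variable $t$, for a.e.~$x$ the function $r_\eta(x,\cdot)$ tends to
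zero in $L^2(J')$, and its norm is at most
$C\|\tilde a_t\|_{L^\infty}\|w(x,\cdot)\|_{L^2(J)}$. Hence $r_\eta\to0$ in $L^2(\R^n\times J')$.
The equation shows that $Lw_\eta\in L^2(\R^n\times J')$. Since $iA(\xi)$ is skew-Hermitian,
Plancherel's theorem gives $\la Lw_\eta,w_\eta\ra=0$ for a.e.~$t$. Therefore
\[
  \frac{d}{dt}\la\tilde aw_\eta,w_\eta\ra
  =2\la F_\eta+r_\eta,w_\eta\ra-\la\tilde a_tw_\eta,w_\eta\ra,
\]
and we let $\eta\searrow0$.
\end{proof}

The next statement is classical. We include the step that yields the integral form of the
criterion.

\begin{lem}\label{lem_loc}
There are $\tm\in(0,\infty]$ and a unique solution $U$ of \eqref{0} satisfying \eqref{reg} for
which $\chi(\R^n\times[0,T])$ is relatively compact in $\OO$ for each $T<\tm$, and for which the
following holds. We have
\begin{equation}\label{regt}
  \pa_t^jU\in C^0([0,\tm);H^{k-j}(\R^n))\qquad\mbox{for }0\le j\le k,
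\end{equation}
and if
\begin{equation}\label{hyp}
  T:=\tm<\infty\quad\mbox{and}\quad U(\R^n\times[0,T))\subset\KK
  \mbox{ for some compact }\KK\subset\R^N\times\OO,
\end{equation}
then $\int_0^T\|\nabla U\|_\infty\,dt=\infty$.
\end{lem}

\begin{proof}
Written as $a(\chi)u_t+Lu=f(U)-b(U)u$, $\chi_t=g(U)$, the system is symmetric hyperbolic. By
\cite{Kato} and \cite[Chapter 2]{Majda}, it has a unique local solution in the class \eqref{reg},
whose existence time is bounded below in terms of $\|U_0\|_{H^k}$ and of a compact subset of
$\R^N\times\OO$ containing the values of $U_0$. We let $U$ be the maximal solution. Then
\eqref{regt} follows inductively from the equations, because multiplication is continuous from
$H^{k-i}\times H^{k-j}$ to $H^{k-i-j}$ for $i+j\le k$.

Under \eqref{hyp}, maximality implies that $\|U\|_{H^k}$ is unbounded on $(0,T)$. Let
$G(U):=a^{-1}(f-bu)$. For $|\alpha|\le k$, the function $w:=\pa^\alpha u$ satisfies
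\[
  (aw)_t+Lw=bw+a\big\{\pa^\alpha G(U)-\pa^\alpha(a^{-1}Lu)+a^{-1}\pa^\alpha Lu\big\}.
\]
By \eqref{comp} and \eqref{comm}, the right-hand side is bounded in $L^2$ by
$c_1(1+\|\nabla U\|_\infty)\|U\|_{H^k}$, and also $\|\chi_t\|_{H^k}\le c_1\|U\|_{H^k}$. Lemma
\ref{lem_energy} and Gronwall's inequality show that $\|U\|_{H^k}$ would be bounded if
$\int_0^T\|\nabla U\|_\infty\,dt$ were finite.
\end{proof}

\section{Bounded solutions stay smooth. Proof of Theorem \ref{theo1}}\label{sec3}

We have to show that \eqref{hyp} is impossible. When assuming \eqref{hyp} we may take $0\in\KK$,
and we note that $a(\chi)$ is then bounded and uniformly positive definite.

The main step concerns pure time derivatives. A time derivative that falls on $a(\chi)$ produces
$b(U)$, which contains no derivative at all. The differentiated equation therefore has the
structure of a semilinear one, and \eqref{prod} can be applied along the lines $x=const$.

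\begin{lem}\label{lem_time}
If \eqref{hyp} holds, then
\[
  y(t):=\sum_{j=0}^k\|\pa_t^jU(\cdot,t)\|_2^2
\]
is bounded on $(0,T)$, and both $U$ and $f(U)$ belong to $H^k((0,T);L^2(\R^n))$.
\end{lem}

\begin{proof}
Let $0\le j\le k$. Since $\pa_t^ia(\chi)=\pa_t^{i-1}b(U)$ for $i\ge1$, the function
$w_j:=\pa_t^ju$ satisfies
\begin{equation}\label{wj}
  (aw_j)_t+Lw_j=F_j:=\pa_t^jf(U)
  -\pa_t\sum_{i=1}^j\binom ji\,\pa_t^{i-1}b(U)\;\pa_t^{j-i}u.
\end{equation}
Thus $F_j$ is a linear combination of $\pa_t^jf(U)$ and of the products
$\pa_t^ib(U)\,\pa_t^{j-i}u$ with $0\le i\le j$.

Fix $t\in[\frac T2,T)$. By \eqref{regt}, for a.e.~$x$ the function $U(x,\cdot)$ lies in
$H^k((0,t))$, and it takes its values in $\KK$. Applying \eqref{prod} and \eqref{comp} on the
interval $(0,t)$, we find $c_1>0$, independent of $x$ and $t$, such that
\[
  \|F_j(x,\cdot)\|_{L^2((0,t))}^2+\|f(U(x,\cdot))\|_{H^k((0,t))}^2
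  +\|g(U(x,\cdot))\|_{H^k((0,t))}^2\le c_1\|U(x,\cdot)\|_{H^k((0,t))}^2.
\]
An integration over $x\in\R^n$ gives
\begin{equation}\label{Fj}
  \int_0^t\Big\{\|F_j\|_2^2+\|\pa_t^jf(U)\|_2^2+\|\pa_t^jg(U)\|_2^2\Big\}\,ds
  \le c_1\int_0^ty(s)\,ds.
\end{equation}
We apply Lemma \ref{lem_energy} to \eqref{wj}, using that $a_t=b(U)$ is bounded, and we write
$\pa_t^j\chi(\cdot,t)=\pa_t^j\chi(\cdot,0)+\int_0^t\pa_t^jg(U)\,ds$. In view of \eqref{Fj}, this
yields $c_2>0$ with
\[
  y(t)\le c_2\,y(0)+c_2\int_0^ty(s)\,ds\qquad\mbox{for all }t\in[\tfrac T2,T).
\]
As $y$ is continuous on $[0,\frac T2]$, Gronwall's inequality shows that $y$ is bounded. The claim
on $f(U)$ then follows from \eqref{Fj}.
\end{proof}

To pass from time to space derivatives, let $P$ be the Fourier multiplier whose symbol is the
orthogonal projection onto $\ker A(\xi)$. It is an orthogonal projection in $L^2(\R^n)$ that
commutes with derivatives, and $PL=0$ because $A(\xi)$ is symmetric. By \eqref{rank}, the nonzero
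eigenvalues of $A(\xi)$ are bounded away from zero on the unit sphere. Hence for each $\ell\ge1$,
\begin{equation}\label{coerc}
  \|D^\ell(I-P)u\|_2\le C\|Lu\|_{H^{\ell-1}}\qquad\mbox{for all }u\in H^\ell(\R^n).
\end{equation}

The following elliptic estimate is linear in the highest derivatives of the coefficient, and its
constant does not depend on any modulus of continuity. The projection $\Pi$ in it will be the
identity until Section \ref{sec5}.

\begin{lem}\label{lem_ell}
Let $\ell\in\N$ and $0<\lambda\le\Lambda$. Then there is $C>0$ with the following property. Let
$\tilde a$ be a symmetric matrix function on $\R^n$ which differs from a constant by an element of
$H^\ell(\R^n)$ and satisfies $\lambda I\le\tilde a\le\Lambda I$. Let $\Pi$ be an orthogonal
projection in $\R^N$ such that $\tilde a(I-\Pi)$ is constant. Then for all $u\in H^\ell(\R^n)$
with $\Pi u\in L^\infty(\R^n)$,
\begin{equation}\label{ell1}
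  \|u\|_{H^\ell}\le C\Big\{\|u\|_2+\|Lu\|_{H^{\ell-1}}+\|P(\tilde au)\|_{H^\ell}
  +\|\Pi u\|_\infty\|D^\ell\tilde a\|_2\Big\}
\end{equation}
and
\begin{equation}\label{ell2}
  \|\tilde au\|_{H^\ell}\le C\Big\{\|u\|_{H^\ell}+\|\Pi u\|_\infty\|D^\ell\tilde a\|_2\Big\}.
\end{equation}
\end{lem}

\begin{proof}
For $|\alpha|=\ell$ let $R_\alpha:=\pa^\alpha(\tilde au)-\tilde a\,\pa^\alpha u$. This is a linear
combination of terms $\pa^\beta\tilde a\;\pa^{\alpha-\beta}\Pi u$ with $i:=|\beta|\ge1$. By
H\"older's inequality and \eqref{GN},
\[
  \|\pa^\beta\tilde a\;\pa^{\alpha-\beta}\Pi u\|_2
  \le c_1\|D^\ell u\|_2^{1-i/\ell}\big(\|\Pi u\|_\infty\|D^\ell\tilde a\|_2\big)^{i/\ell}.
\]
Since $i\ge1$, Young's inequality gives for each $\eta>0$ some $c_2(\eta)>0$ such that
\begin{equation}\label{Ra}
  \|R_\alpha\|_2\le\eta\|D^\ell u\|_2+c_2(\eta)\|\Pi u\|_\infty\|D^\ell\tilde a\|_2.
\end{equation}
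This implies \eqref{ell2}. Moreover,
\[
  \lambda\|\pa^\alpha u\|_2^2\le\la\tilde a\,\pa^\alpha u,\pa^\alpha u\ra
  =\la\tilde a\,\pa^\alpha u,(I-P)\pa^\alpha u\ra
  +\la\pa^\alpha P(\tilde au)-PR_\alpha,\pa^\alpha u\ra,
\]
so that
\[
  \lambda\|\pa^\alpha u\|_2\le\Lambda\|\pa^\alpha(I-P)u\|_2
  +\|\pa^\alpha P(\tilde au)\|_2+\|R_\alpha\|_2.
\]
Summing over $\alpha$, and using \eqref{coerc} and \eqref{Ra} with small $\eta$, we obtain
\eqref{ell1}.
\end{proof}

When \eqref{ell1} is applied to a solution, the term $Lu$ brings in mixed derivatives. These can
be interpolated after an integration in time.

\begin{lem}\label{lem_int}
Let $\ell\in\N$, $T>0$ and $\eta>0$. Then there is $C>0$ such that if $J=(0,t)$ with
$t\in[\frac T2,T]$, and if $d\in L^2(J;H^\ell)$ and $u,F\in H^\ell(J;L^2)$ satisfy $d_t+Lu=F$,
then
\[
  \|d_t\|_{L^2(J;H^{\ell-1})}\le\eta\|d\|_{L^2(J;H^\ell)}
  +C\Big\{\|d\|_{L^2(J;L^2)}+\|u\|_{H^\ell(J;L^2)}+\|F\|_{H^\ell(J;L^2)}\Big\}.
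\]
\end{lem}

\begin{proof}
We take the Fourier transform in $x$ and write $\la\xi\ra:=(1+|\xi|^2)^{1/2}$. For a.e.~$\xi$, the
function $\varphi:=\hat d(\xi,\cdot)$ satisfies $\varphi'=\hat F-iA(\xi)\hat u$. Hence
$\|\varphi\|_{H^{\ell+1}(J)}\le c_1\la\xi\ra\nu(\xi)$, where
\[
  \nu(\xi):=\|\varphi\|_{L^2(J)}+\|\hat u(\xi,\cdot)\|_{H^\ell(J)}
  +\|\hat F(\xi,\cdot)\|_{H^\ell(J)}.
\]
The interpolation inequality
$\|\varphi'\|_{L^2(J)}\le c_2\|\varphi\|_{L^2(J)}^{\ell/(\ell+1)}
\|\varphi\|_{H^{\ell+1}(J)}^{1/(\ell+1)}$ and Young's inequality give
\[
  \la\xi\ra^{\ell-1}\|\varphi'\|_{L^2(J)}
  \le c_3\big(\la\xi\ra^\ell\|\varphi\|_{L^2(J)}\big)^{\frac\ell{\ell+1}}
  \nu(\xi)^{\frac1{\ell+1}}
  \le\eta\la\xi\ra^\ell\|\varphi\|_{L^2(J)}+c_4\nu(\xi).
\]
It remains to take the $L^2$ norm with respect to $\xi$.
\end{proof}

The part of $a(\chi)u$ that is invisible to $L$, and the internal variable $\chi$, are both
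obtained by integrating lower-order terms in time. This closes the estimate.

\begin{lem}\label{lem_space}
If \eqref{hyp} holds, then $\int_0^T\|U(\cdot,t)\|_{H^k}^2\,dt<\infty$.
\end{lem}

\begin{proof}
Let $d:=a(\chi)u$, and let $Y(t):=\int_0^t\|U\|_{H^k}^2\,ds$, which is finite for $t<T$. Since
$PL=0$,
\[
  Pd(\cdot,t)=Pd(\cdot,0)+\int_0^tPf(U)\,ds
  \qquad\mbox{and}\qquad
  \chi(\cdot,t)=\chi_0+\int_0^tg(U)\,ds.
\]
By \eqref{comp} there is thus $c_1>0$ such that
\[
  \|Pd\|_{H^k}^2+\|\chi\|_{H^k}^2+\|D^ka(\chi)\|_2^2\le c_1(1+Y)\qquad\mbox{on }(0,T).
\]
We insert this and the identity $Lu=f(U)-d_t$ into \eqref{ell1}, with $\ell=k$ and $\Pi=I$. As
$\|U\|_\infty$ and, by Lemma \ref{lem_time}, also $\|U\|_2$ are bounded, we obtain
\[
  \|U\|_{H^k}^2\le c_2\Big\{1+Y+\|d_t\|_{H^{k-1}}^2+\|U\|_{H^{k-1}}^2\Big\}
  \qquad\mbox{on }(0,T).
\]
The last term can be absorbed by interpolation between $H^k$ and $L^2$. Integrating in time, we
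arrive at
\[
  Y(t)\le c_3+c_3\int_0^tY(s)\,ds+c_3\int_0^t\|d_t\|_{H^{k-1}}^2\,ds
  \qquad\mbox{for all }t\in(0,T).
\]
By \eqref{comp} we have $\|d\|_{H^k}\le c_4\|U\|_{H^k}$. Lemma \ref{lem_int} with a small $\eta$
and Lemma \ref{lem_time} therefore provide $c_5>0$ such that the last summand is at most
$\frac12Y(t)+c_5$ for all $t\in[\frac T2,T)$. Gronwall's inequality now shows that $Y$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $U$ be the solution from Lemma \ref{lem_loc}. If \eqref{hyp} held, then Lemma
\ref{lem_space} and the embedding $H^k(\R^n)\hookrightarrow W^{1,\infty}(\R^n)$ would give
$\int_0^T\|\nabla U\|_\infty\,dt<\infty$, contrary to Lemma \ref{lem_loc}.
\end{proof}

\section{Bounded weak solutions. Proof of Theorem \ref{theo2}}\label{sec4}

We use the following notion of solution, which contains no admissibility condition.

\begin{defi}\label{weak}
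Let $T\in(0,\infty)$. A function $V=(v,\zeta)\in L^\infty((0,T);L^2(\R^n))$ is a \emph{bounded
weak solution} of \eqref{0} in $\R^n\times(0,T)$ if it takes its values a.e.~in a compact subset
of $\R^N\times\OO$, if $\zeta(\cdot,t)=\chi_0+\int_0^tg(V)\,ds$, and if
\[
  \int_0^T\!\!\int_{\R^n}\Big\{a(\zeta)v\cdot\varphi_t+v\cdot L\varphi+f(V)\cdot\varphi\Big\}
  +\int_{\R^n}a(\chi_0)u_0\cdot\varphi(\cdot,0)=0
\]
for all $\varphi\in C_0^\infty(\R^n\times[0,T);\R^N)$.
\end{defi}

For such a solution $a(\zeta)$ is Lipschitz continuous in time, which is all that Lemma
\ref{lem_energy} asks for.

\begin{lem}\label{lem_uniq}
If $V$ is a bounded weak solution in $\R^n\times(0,T)$ and $0<T_0<\min\{T,\tm\}$, then $V=U$
a.e.~in $\R^n\times(0,T_0)$.
\end{lem}

\begin{proof}
Let $w:=v-u$, $\tilde a:=a(\zeta)$ and $a:=a(\chi)$. Then $\tilde aw$ has initial value zero in the
weak sense, and
\[
  (\tilde aw)_t+Lw=F:=f(V)-f(U)-\big(b(V)-b(U)\big)u-(\tilde a-a)u_t.
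\]
Since $u$ and $u_t$ are bounded on $\R^n\times(0,T_0)$, we have $|F|\le c_1|V-U|$ there. For $t<0$
we put $w:=0$, $F:=0$ and $\tilde a:=a(\chi_0)$. The equation then holds in $\R^n\times(-1,T_0)$,
and Lemma \ref{lem_energy} gives
\[
  \|w(\cdot,t)\|_2^2\le c_2\int_0^t\|V-U\|_2^2\,ds\qquad\mbox{for a.e.~}t\in(0,T_0).
\]
The function $\zeta-\chi=\int_0^t(g(V)-g(U))\,ds$ obeys an estimate of the same form, so that
$V=U$ by Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
If we had $\tm\le T$, then by Lemma \ref{lem_uniq} the continuous function $U$ would map
$\R^n\times[0,\tm)$ into a compact subset of $\R^N\times\OO$, contradicting \eqref{ext}. Hence
$\tm>T$, and Lemma \ref{lem_uniq} applies to every $T_0<T$.
\end{proof}

\section{A scale-invariant criterion. Proof of Theorem \ref{theo3}}\label{sec5}

In this section $U=(u,\chi)$, with $u=(E,B)$, is the solution of \eqref{KD} under the assumptions
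of Theorem \ref{theo3}, and $a=\operatorname{diag}(I+\chi,I)$. We suppose that
\begin{equation}\label{hyp3}
  T:=\tm<\infty\qquad\mbox{and}\qquad m:=1+\|E\|_\infty\ \mbox{ belongs to }L^2((0,T)),
\end{equation}
and our goal is to show that $U$ is bounded. We begin with the immediate consequences of
\eqref{hyp3}.

\begin{lem}\label{lem_basic}
If \eqref{hyp3} holds, then there is $C>0$ such that on $(0,T)$,
\[
  0\le\chi\le CI,\qquad\|\chi_t\|_\infty\le Cm^2\qquad\mbox{and}\qquad\|U\|_2\le C.
\]
\end{lem}

\begin{proof}
The first two claims follow from \eqref{Q}, from the equation for $\chi$ and from
\begin{equation}\label{duh}
  \chi(\cdot,t)=e^{-t/\tau}\chi_0+\frac1\tau\int_0^te^{-(t-s)/\tau}\QQ(E(\cdot,s))\,ds.
\end{equation}
Since $\frac d{dt}\la au,u\ra=-\la\chi_tE,E\ra\le c_1m^2\la au,u\ra$, the norm $\|u\|_2$ is
bounded. Then so is $\|\chi\|_2$, by \eqref{duh}.
\end{proof}

The proof of Lemma \ref{lem_time} used a bound for $E(x,\cdot)$ that is uniform in time, which is
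no longer available. We replace time derivatives by backward differences of high order. Each term
in the Leibniz formula then contains one difference whose order is high enough to be estimated in
$L^2$ by a H\"older norm, and the other factors cost only $m^2$.

For $h>0$ let $Sv(t):=v(t-h)$ and $\delta v:=v-Sv$. For any bilinear product,
\begin{equation}\label{leib}
  \delta^K(vz)=\sum_{j=0}^K\binom Kj\,\delta^jv\;S^j\delta^{K-j}z.
\end{equation}
We shall also use the characterization of H\"older spaces by higher differences, which rests on
Marchaud's inequality \cite[Chapter 2, Sections 8 and 9]{DL}. There is $C_T>0$ such that for all
$T'\in[\frac T2,T]$ and $v\in C^3([0,T'];L^2)$,
\begin{equation}\label{march}
  \|v\|_{C^{5/2}([0,T'];L^2)}\le C_T\Big\{\sup_{0\le t\le T'}\|v(t)\|_2
  +\sup_{0<7h\le t\le T'}h^{-5/2}\|\delta^7v(t)\|_2\Big\}.
\end{equation}
Here the norm on the left is the sum of the $C^2$ norm of $v$ and the $\frac12$-H\"older seminorm
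of $v''$. The $L^2$-valued statement follows from the scalar one by testing against unit vectors.

\begin{lem}\label{lem_hold}
If \eqref{hyp3} holds, then $\sup_{t\in(0,T)}\big\{\|U\|_2+\|U_t\|_2+\|U_{tt}\|_2\big\}<\infty$.
\end{lem}

\begin{proof}
For $T'\in[\frac T2,T)$ let $Z(T'):=\|U\|_{C^{5/2}([0,T'];L^2)}$. This is finite by \eqref{regt},
because $k\ge3$. We fix $T'$, write $Z:=Z(T')$, and for $h>0$ and $t\in[9h,T']$ we put
\[
  \mu(t):=\sum_{i=0}^9m^2(t-ih)+\frac1h\int_{t-9h}^tm^2(s)\,ds.
\]
In this proof, $c$ denotes constants that do not depend on $h$, $t$, $T'$, or on the number $t_0$
chosen below.

\emph{Step 1: Differences of $E$ and $\chi$.} The following estimates hold at time $t$. They
remain true if a shift $S^i$ is applied to the function on the left, as long as $i+j\le7$. By
definition of $Z$,
\begin{equation}\label{d1}
  \|\delta^jU\|_2\le ch^{5/2}Z\quad\mbox{for }3\le j\le7,\qquad
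  \|\delta^jE_t\|_2\le ch^{3/2}Z\quad\mbox{for }2\le j\le7.
\end{equation}
By Lemma \ref{lem_basic},
\begin{equation}\label{d2}
  \|\delta^jE\|_\infty\le c\mu^{1/2}\ \mbox{ and }\ \|\delta^j\chi_t\|_\infty\le c\mu
  \quad\mbox{for }0\le j\le7,\qquad
  \|\delta^j\chi\|_\infty\le ch\mu\quad\mbox{for }1\le j\le7.
\end{equation}
Next we expand $\delta^j\QQ(E)$ by \eqref{leib}. If $j\ge5$, then in each term one of the two
factors carries at least three differences. We estimate this factor in $L^2$ and the other one in
$L^\infty$. Since $\tau\chi_t=\QQ(E)-\chi$ and $m\ge1$, this shows that
\[
  \|\delta^j\chi_t(s)\|_2\le ch^{5/2}Z\sum_{i=0}^jm(s-ih)
  \qquad\mbox{for }5\le j\le7\mbox{ and }s\in[jh,T'].
\]
We have $\delta^j\chi(t)=\int_{t-h}^t\delta^{j-1}\chi_t(s)\,ds$ and
$\int_{t-9h}^tm\le3h\mu^{1/2}$. Therefore
\begin{equation}\label{d3}
  \|\delta^j\chi_t\|_2\le ch^{5/2}Z\mu^{1/2}\quad\mbox{for }5\le j\le7,\qquad
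  \|\delta^j\chi\|_2\le ch^{7/2}Z\mu^{1/2}\quad\mbox{for }6\le j\le7.
\end{equation}
Finally we split
\[
  E_t=e_1+e_2,\qquad e_1:=\frac{3E-4SE+S^2E}{2h}.
\]
This difference quotient reproduces the derivative of every quadratic polynomial. Hence Taylor's
formula gives
\begin{equation}\label{d4}
  \|S^ie_1\|_\infty\le ch^{-1}\mu^{1/2}\qquad\mbox{and}\qquad
  \|S^ie_2\|_2\le ch^{3/2}Z\qquad\mbox{for }0\le i\le7.
\end{equation}

\emph{Step 2: The equation for $w:=\delta^7u$.} By \eqref{KD} and \eqref{leib},
\[
  (aw)_t+Lw=-\Big(\sum_{j=1}^7\binom7j(p_j+q_j),\ 0\Big),
\]
where
\[
  p_j:=\delta^j\chi_t\;S^j\delta^{7-j}E\qquad\mbox{and}\qquad
  q_j:=\delta^j\chi\;S^j\delta^{7-j}E_t.
\]
We claim that
\begin{equation}\label{pq}
  \|p_j\|_2+\|q_j\|_2\le ch^{5/2}Z\mu\qquad\mbox{for }1\le j\le7.
\end{equation}
For $p_j$ with $j\le4$, and for $q_j$ with $j\le5$, we estimate the first factor by \eqref{d2} and
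the second by \eqref{d1}. For $p_j$ with $j\ge5$, we estimate the first factor by \eqref{d3} and
the second by \eqref{d2}. For $q_j$ with $j\ge6$, we combine \eqref{d2}, \eqref{d3} and
\eqref{d4}:
\begin{align*}
  \|q_j\|_2&\le\|\delta^j\chi\|_2\,\|S^j\delta^{7-j}e_1\|_\infty
  +\|\delta^j\chi\|_\infty\,\|S^j\delta^{7-j}e_2\|_2\\
  &\le ch^{7/2}Z\mu^{1/2}\cdot h^{-1}\mu^{1/2}+ch\mu\cdot h^{3/2}Z.
\end{align*}
This proves \eqref{pq}. We also have $\|w\|_2\le ch^{5/2}Z$ and $\|a_t\|_\infty\le c\mu$. Thus
Lemma \ref{lem_energy}, \eqref{pq} and \eqref{d3} yield
\begin{equation}\label{en}
  \frac d{dt}\Big\{\la aw,w\ra+\|\delta^7\chi\|_2^2\Big\}\le ch^5Z^2\mu
  \qquad\mbox{on }(9h,T').
\end{equation}

\emph{Step 3: Absorption.} For $t_0\in(\frac T2,T)$ let
\[
  h_0:=\frac{T-t_0}9\qquad\mbox{and}\qquad\varepsilon:=\int_{2t_0-T}^Tm^2(s)\,ds,
\]
and let $T'\in(t_0,T)$. If $h\le h_0$, then $9h\le t_0$ and
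$\int_{t_0}^{T'}\mu\le19\varepsilon$. Integrating \eqref{en} from $t_0$ and recalling Lemma
\ref{lem_basic}, we find that
\[
  h^{-5/2}\|\delta^7U(t)\|_2\le cZ(t_0)+c\sqrt\varepsilon\,Z(T')
  \qquad\mbox{for }t\in[t_0,T'].
\]
For $t\in[7h,t_0]$ the left-hand side is at most $cZ(t_0)$. If $h>h_0$, it is at most
$ch_0^{-5/2}$ by Lemma \ref{lem_basic}. Hence \eqref{march} gives
\[
  Z(T')\le c\sqrt\varepsilon\,Z(T')+c\big\{1+Z(t_0)+h_0^{-5/2}\big\}.
\]
By \eqref{hyp3} we can fix $t_0$ so close to $T$ that $c\sqrt\varepsilon\le\frac12$. Then $Z(T')$
is bounded independently of $T'\in(t_0,T)$.
\end{proof}

Spatial regularity follows as in Section \ref{sec3}, now keeping track of the weight $m$.

\begin{lem}\label{lem_H2}
If \eqref{hyp3} holds, then $\int_0^T\|u(\cdot,t)\|_{H^2}^2\,dt<\infty$.
\end{lem}

\begin{proof}
Let $Y(t):=\int_0^t\|u\|_{H^2}^2\,ds$ and $d:=au$. By \eqref{prod} we have
$\|\QQ(E)\|_{H^2}\le c_1m\|E\|_{H^2}$. Hence \eqref{duh}, \eqref{hyp3} and the Cauchy--Schwarz
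inequality show that
\begin{equation}\label{chiH2}
  \|\chi\|_{H^2}^2\le c_2(1+Y)\qquad\mbox{on }(0,T).
\end{equation}
As $d_t+Lu=0$, the function $Pd$ does not depend on time. We apply Lemma \ref{lem_ell} with
$\ell=2$ and $\Pi(E,B):=(E,0)$. By Lemma \ref{lem_basic} and \eqref{chiH2}, on $(0,T)$ we have
\[
  \|u\|_{H^2}^2\le c_3\|d_t\|_{H^1}^2+c_3m^2(1+Y)
  \qquad\mbox{and}\qquad
  \|d\|_{H^2}^2\le c_3\|u\|_{H^2}^2+c_3m^2(1+Y).
\]
According to Lemma \ref{lem_hold}, $u$ belongs to $H^2((0,T);L^2)$. We integrate both inequalities
over $(0,t)$ and use Lemma \ref{lem_int} with $\ell=2$, $F=0$ and a small $\eta$. This gives
\[
  Y(t)\le c_4+c_4\int_0^tm^2(s)Y(s)\,ds\qquad\mbox{for all }t\in[\tfrac T2,T).
\]
Since $m^2$ is integrable, Gronwall's inequality completes the proof.
\end{proof}

In three dimensions, the last two lemmas together are enough for a pointwise bound.

\begin{lem}\label{lem_bdd}
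If \eqref{hyp3} holds, then $u$ is bounded in $\R^3\times(0,T)$.
\end{lem}

\begin{proof}
It suffices to consider $t\in[\frac T2,T)$. For $h\in(0,\frac T2]$ let
\[
  u^h:=\int_0^1(4-6\sigma)\,u(\cdot,t-h\sigma)\,d\sigma.
\]
The weight $4-6\sigma$ has integral $1$ and first moment $0$. Taylor's formula with Lemma
\ref{lem_hold}, and the Cauchy--Schwarz inequality with Lemma \ref{lem_H2}, therefore provide
$c_1>0$, independent of $t$ and $h$, such that
\[
  \|u(\cdot,t)-u^h\|_2\le c_1h^2\qquad\mbox{and}\qquad\|u^h\|_{H^2}\le c_1h^{-1/2}.
\]
For $j\ge0$ we choose $h:=\frac T2\cdot2^{-4j/5}$ and obtain
\[
  \int_{\{2^j\le\la\xi\ra<2^{j+1}\}}|\hat u(\xi,t)|\,d\xi
  \le c_2\,2^{3j/2}\big(h^2+2^{-2j}h^{-1/2}\big)\le c_3\,2^{-j/10}.
\]
Summing over $j$, we see that $\|\hat u(\cdot,t)\|_1$ is bounded, and hence so is
$\|u(\cdot,t)\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
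If \eqref{ext3} failed, then \eqref{hyp3} would hold. By Lemma \ref{lem_basic} and Lemma
\ref{lem_bdd}, $U$ would then take its values in a compact subset of $\R^6\times\OO$, which
contradicts Theorem \ref{theo1}. The last assertion follows because $(\tm-t)^{-2\gamma}$ is
integrable over $(0,\tm)$ for $\gamma<\frac12$.
\end{proof}

\end{document}
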